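\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\re}{\mathrm{Re}\,}

\title{A calculus proof of the formulas behind\\ the Busemann-Petty problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gardner, Koldobsky and Schlumprecht recovered the radial function of a smooth
symmetric star body from the volumes of its parallel sections. We obtain
their two formulas, constants included, by computing one elementary integral
in Cartesian and in polar coordinates and then applying Taylor's formula.
\end{abstract}

Busemann and Petty \cite{BP} asked whether, of two origin-symmetric convex
bodies in $\R^n$, one whose central hyperplane sections are all smaller must
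have the smaller volume. This is true for $n=3$ (Gardner \cite{G2}) and $n=4$
(Zhang \cite{Z2}), and false from dimension $5$ on (Gardner \cite{G1},
Papadimitrakis \cite{P}). Gardner, Koldobsky and Schlumprecht \cite{GKS}
explained all cases by the theorem below, which they proved by analytic
continuation of Fourier transforms of distributions. A parallel method uses
analytic families of cosine transforms (see Rubin \cite{R}). Barthe,
Fradelizi and Maurey \cite{BFM} gave an elementary proof through an Abel-type
integral; in odd dimensions it requires a series expansion, a smoothing
argument and a separate evaluation of the constant. The proof given here
needs none of these tools. It rests on a single identity between rational
functions, valid in every dimension.
\medskip

We write $\lag\cdot,\cdot\rag$ for the scalar product of $\R^n$ and $S^{n-1}$
for its unit sphere. A star body is a set
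$K=\{ru\,;\ u\in S^{n-1},\ 0\le r\le\rho_K(u)\}$, where the radial function
$\rho_K$ is positive and continuous. Its parallel section functions, and the
spherical Radon transform of a continuous function $f$ on $S^{n-1}$, are
\[
A_\xi(t)=\vol_{n-1}\bigl(K\cap(t\xi+\xi^\perp)\bigr),
\qquad
Rf(e)=\int_{S^{n-1}\cap e^\perp}f\,d\sigma ,
\]
where $\xi,e\in S^{n-1}$ and $\sigma$ is the $(n-2)$-dimensional surface
measure, not normalized. By the work of Lutwak \cite{L} and Zhang \cite{Z1},
the question of Busemann and Petty comes down to the sign of $R^{-1}\rho_K$
for smooth symmetric convex bodies $K$.
\medskip

\noindent{\bf Theorem} (\cite{GKS}). {\em Suppose that $K$ is an
origin-symmetric star body in $\R^n$, $n\ge3$, and that $\rho_K$ is
$C^\infty$. For even $n$,
\[
(-1)^{\frac{n-2}2}\,2^n\pi^{n-2}\rho_K
=R\Bigl(\xi\mapsto A_\xi^{(n-2)}(0)\Bigr),
\]
and for odd $n$,
\[
\frac{(-1)^{\frac{n-1}2}(2\pi)^{n-1}}{(n-2)!}\,\rho_K
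=R\Biggl(\xi\mapsto\int_0^\infty t^{-n+1}\Bigl(A_\xi(t)
-\sum_{k=0}^{\frac{n-3}2}A_\xi^{(2k)}(0)\frac{t^{2k}}{(2k)!}\Bigr)\,dt\Biggr).
\]}

\noindent{\bf Remark.} When $K$ is also convex, the Brunn-Minkowski inequality
gives $A_\xi(t)\le A_\xi(0)$. For $n=3$ and $n=4$, the theorem then exhibits
$\rho_K$ as the transform of a non-negative function, which is the reason for
the positive answer in these dimensions.
\medskip

As in \cite{BFM}, we fix a direction $e$, work in $e^\perp$ with the lengths
of the chords of $K$ parallel to $e$, and split off a Taylor polynomial from
$A_\xi$. The other ingredients have a history too, although no result about
them is assumed. Inverting a Radon transform through an approximate identity
is the convolution-backprojection method (see \cite{N,OR}). Our kernel is the
one in the classical plane wave decomposition of the Dirac mass (see
\cite{GS,J}), and its limit is a form of the Sokhotski-Plemelj formula.
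Identity (\ref{waves}) is an Abel-summed Fourier integral, and also a case of
Feynman's formula for a product of fractions, summed over orthants. The
saving comes from giving up rotation invariance. With a {\em product} as
approximate identity, no Abel equation has to be solved and no spherical
integral has to be evaluated. In exchange the parameter of the kernel depends
on the direction, which turns out to be harmless.
\medskip

\noindent{\bf Proof.} For $\delta>0$ and $\xi\in S^{n-1}$, put
\[
k_\delta(t)=\re\frac1{(\delta-it)^{n-1}},\qquad
I_\delta(\xi)=\int_K k_\delta(\lag x,\xi\rag)\,dx
=\int_\R A_\xi(t)\,k_\delta(t)\,dt .
\]
The first expression shows that $I_\delta$ is continuous. We shall see below
that $I_\delta$ has a uniform limit $I$ on $S^{n-1}$ as $\delta\to0$. Let us
begin by finding $RI$.

Fix $e\in S^{n-1}$, take orthonormal coordinates in which $e$ is the last
basis vector, and write $\|z\|_1=|z_1|+\dots+|z_{n-1}|$ for $z\in e^\perp$.
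Given $\eps>0$ and $x\in\R^n$, consider
\[
\int_{e^\perp}\exp\bigl(-\eps\|z\|_1+i\lag x,z\rag\bigr)\,dz .
\]
In Cartesian coordinates this is a product of $n-1$ one-dimensional
integrals. In polar coordinates, the radial integral is
$\int_0^\infty r^{n-2}\exp(-rw)\,dr=(n-2)!\,w^{1-n}$, with
$w=\eps\|\xi\|_1-i\lag x,\xi\rag$. Comparing real parts,
\begin{equation}\label{waves}
\prod_{j=1}^{n-1}\frac{2\eps}{\eps^2+x_j^2}
=(n-2)!\int_{S^{n-1}\cap e^\perp}
k_{\eps\|\xi\|_1}(\lag x,\xi\rag)\,d\sigma(\xi).
\end{equation}
Integrate this over $x\in K$, substituting $x=\eps y+se$ on the left. With
$\phi(y)=\vol_1(K\cap(y+\R e))$, the result is
\[
\int_{e^\perp}\phi(\eps y)\prod_{j=1}^{n-1}\frac{2}{1+y_j^2}\,dy
=(n-2)!\int_{S^{n-1}\cap e^\perp}I_{\eps\|\xi\|_1}(\xi)\,d\sigma(\xi).
\]
The function $\phi$ is bounded and $\phi(0)=2\rho_K(e)$. It is continuous at
$0$, because the line $\R e$ meets the boundary of $K$ in only two points.
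Let $\eps\to0$, using dominated convergence on the left and
$\|\xi\|_1\le n$ on the right. Since $e$ was arbitrary,
\begin{equation}\label{main}
2\,(2\pi)^{n-1}\rho_K=(n-2)!\;RI .
\end{equation}

It remains to prove that the limit $I$ exists and to compute it, which is a
problem in one variable. Let $m=\lfloor n/2\rfloor$, and define $g_\xi(t)$ for
$t\ne0$ by
\[
A_\xi(t)=T_\xi(t)+t^{2m}g_\xi(t),\qquad
T_\xi(t)=\sum_{k=0}^{m-1}A_\xi^{(2k)}(0)\frac{t^{2k}}{(2k)!}.
\]
As we check at the end, Taylor's formula gives a constant $C$, independent of
$\xi$ and $t$, such that
\begin{equation}\label{taylor}
|g_\xi(t)|\le\frac{C}{1+t^2}.
\end{equation}
Moreover, for every complex polynomial $P$ of degree at most $n-3$,
\begin{equation}\label{zero}
\int_\R\frac{P(t)}{(\delta-it)^{n-1}}\,dt=0 .
\end{equation}
Indeed, the integrand is a linear combination of powers $(\delta-it)^{-j}$
with $j\ge2$, and these have primitives vanishing at both ends of the line.

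\medskip
{\bf Even dimensions, $n=2m$.} Let $c_\xi=A_\xi^{(n-2)}(0)/(n-2)!$. The
polynomial $T_\xi(t)-(-1)^{m-1}c_\xi(\delta-it)^{n-2}$ has degree at most
$n-3$, so by (\ref{zero}),
\[
\int_\R T_\xi(t)\,k_\delta(t)\,dt
=(-1)^{m-1}c_\xi\int_\R\frac{\delta\,dt}{\delta^2+t^2}
=(-1)^{m-1}\pi c_\xi .
\]
For $t\neq0$, the function $\delta\mapsto k_\delta(t)$ vanishes at $\delta=0$,
since $n-1$ is odd, and its derivative is at most $(n-1)t^{-n}$ in absolute
value. Hence $|t^nk_\delta(t)|\le(n-1)\delta$, and by (\ref{taylor}) the term
$t^ng_\xi(t)$ contributes at most $C\pi(n-1)\delta$ to $I_\delta(\xi)$. So
$I_\delta$ converges uniformly to
\[
I(\xi)=(-1)^{\frac{n-2}2}\frac{\pi}{(n-2)!}\,A_\xi^{(n-2)}(0),
\]
and (\ref{main}) is the first formula.

\medskip
{\bf Odd dimensions, $n=2m+1$.} Here $T_\xi$ has degree at most $n-3$, and
(\ref{zero}) removes it:
\[
I_\delta(\xi)=\int_\R g_\xi(t)\,
\re\Bigl(\frac{t}{\delta-it}\Bigr)^{2m}dt .
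\]
The second factor does not depend on $\xi$, lies in $[-1,1]$, and tends to
$(-1)^m$ for every $t\ne0$. By (\ref{taylor}) and dominated convergence,
$I_\delta$ converges uniformly to
\[
I(\xi)=(-1)^m\int_\R g_\xi(t)\,dt
=2\,(-1)^{\frac{n-1}2}\int_0^\infty g_\xi(t)\,dt ,
\]
and (\ref{main}) is the second formula.

\medskip
For completeness, we verify the smoothness of $A_\xi$ near $0$, which is
implicit in the statement, and the bound (\ref{taylor}). Let $N$ be the
Minkowski functional of $K$, so that $K=\{N\le1\}$. Off the origin, $N$ is
$C^\infty$, Euler's relation $\lag\nabla N(x),x\rag=N(x)$ holds, and
$|\nabla N|\le M$ for some $M$, by homogeneity. Let $\xi,u$ be orthogonal unit
vectors and let $|t|<1/M$. On $[0,\infty)$, the function
$r\mapsto N(t\xi+ru)$ starts from $N(t\xi)\le M|t|<1$ and tends to infinity.
Wherever it equals $1$, Euler's relation gives
\[
r\,\frac{\partial}{\partial r}N(t\xi+ru)
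=1-t\,\lag\nabla N(t\xi+ru),\xi\rag>0 .
\]
It therefore takes the value $1$ at exactly one point $r(\xi,u,t)>0$, which is
$C^\infty$ in $(\xi,u,t)$ by the implicit function theorem, and
\[
A_\xi(t)=\frac1{n-1}\int_{S^{n-1}\cap\xi^\perp}r(\xi,u,t)^{n-1}\,d\sigma(u).
\]
The pairs $(\xi,u)$ form a compact set, so $A_\xi$ is $C^\infty$ for
$|t|\le 1/(2M)$, with each derivative bounded uniformly in $\xi$. As $A_\xi$ is
even, $T_\xi$ is its Taylor polynomial of order $2m-1$, and (\ref{taylor})
follows for $|t|\le1/(2M)$. For larger $|t|$ it holds because $A_\xi$ and the
coefficients of $T_\xi$ are uniformly bounded, while $\deg T_\xi\le 2m-2$.
\hfill$\Box$

\begin{thebibliography}{BFM}

\bibitem[BFM]{BFM} F. Barthe, M. Fradelizi and B. Maurey, A short solution to
the Busemann-Petty problem, {\em Positivity} 3 (1999), 95--100. Preprint
version: An elementary solution to the Busemann-Petty problem,
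arXiv:math/9802128.

\bibitem[BP]{BP} H. Busemann and C. M. Petty, Problems on convex bodies,
{\em Math. Scand.} 4 (1956), 88--94.

\bibitem[G1]{G1} R. J. Gardner, Intersection bodies and the Busemann-Petty
problem, {\em Trans. Amer. Math. Soc.} 342 (1994), 435--445.

\bibitem[G2]{G2} R. J. Gardner, A positive answer to the Busemann-Petty
problem in three dimensions, {\em Ann. of Math.} 140 (1994), 435--447.

\bibitem[GKS]{GKS} R. J. Gardner, A. Koldobsky and T. Schlumprecht, An
analytic solution to the Busemann-Petty problem on sections of convex bodies,
{\em Ann. of Math.} 149 (1999), 691--703.

\bibitem[GS]{GS} I. M. Gelfand and G. E. Shilov, {\em Generalized Functions},
vol.~1, Academic Press, 1964.

\bibitem[J]{J} F. John, {\em Plane Waves and Spherical Means Applied to
Partial Differential Equations}, Interscience, 1955.

\bibitem[L]{L} E. Lutwak, Intersection bodies and dual mixed volumes,
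{\em Adv. Math.} 71 (1988), 232--261.

\bibitem[N]{N} Y. Nievergelt, Elementary inversion of Radon's transform,
{\em SIAM Review} 28 (1986), 79--84.

\bibitem[OR]{OR} E. Ournycheva and B. Rubin, On Y. Nievergelt's inversion
formula for the Radon transform, arXiv:0908.0492.

\bibitem[P]{P} M. Papadimitrakis, On the Busemann-Petty problem about convex,
centrally symmetric bodies in $\R^n$, {\em Mathematika} 39 (1992), 258--266.

\bibitem[R]{R} B. Rubin, Intersection bodies and generalized cosine
transforms, arXiv:0704.0061.

\bibitem[Z1]{Z1} G. Zhang, Centered bodies and dual mixed volumes,
{\em Trans. Amer. Math. Soc.} 345 (1994), 777--801.

\bibitem[Z2]{Z2} G. Zhang, A positive solution to the Busemann-Petty problem
in $\R^4$, {\em Ann. of Math.} 149 (1999), 535--543.

\end{thebibliography}

\end{document}
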